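\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\Lk{{\rm Lk}}

\begin{document}

\title[Links and Contact Connected Sums]{Links of Isolated Singularities and Contact Connected Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that, in every complex dimension $n\geq 3$, the link of a normal isolated singularity can be the contact connected sum of arbitrarily many links of singular points. In dimension four there are Gorenstein terminal examples, indexed by Markov triples. The decompositions come from deformations in which the singular point splits although the nearby fiber is contractible.

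We deduce that a Milnor open book can be a sum of Milnor open books of singular germs, which answers a problem of Ozbagci and Popescu-Pampu.
\end{abstract}

\maketitle

\section{Introduction} In \cite{Neumann}, Neumann proved that the link of a normal surface singularity is an irreducible $3$-manifold. In higher dimensions, the smooth structure of the link is too coarse for such a statement: for example, connected sums of copies of $S^2\times S^3$ are links of Brieskorn singularities. The link $\Lk(X,p)$ of an isolated singularity also carries a canonical contact structure \cite{Varchenko}, and this can restore what is lost. Thus Mumford's smoothness criterion fails for the smooth links of threefolds, but McLean \cite{McLean} proved it for their contact links.

This raises the question of whether Neumann's theorem is restored in the same way. \emph{Is the contact link of a normal isolated singularity prime? In particular, can it be a contact connected sum of links of singular points?} The results we know of point towards primeness. Connected sums of Brieskorn manifolds are studied in \cite{KvK} by means of the mean Euler characteristic, and Buck and Zehmisch \cite{BZ} show that a contact connected sum of Brieskorn $5$-spheres is in general not a Brieskorn sphere. A form of the question for open books is posed in \cite[Sect. 10]{OPP}, and we return to it below.

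We show that primeness fails in every dimension not covered by Neumann's theorem. For $n\geq 3$ and $j\geq 1$, let
\[ Y_{n,j} = \C^{n+1}/\!\!/\C^*, \quad \text{ with weights } (\underbrace{1,\dots,1}_{n-1},-1,-j).\]
This is the isolated singularity obtained by contracting the zero section of $\cO(-1)\oplus \cO(-j)$ over $\P^{n-2}$. Its link $L_{n,j}$ is an $S^3$-bundle over $\P^{n-2}$. In particular, $H_2(L_{n,j},\Z) = \Z$, so it is not a homology sphere.

\begin{thm} \label{thm-toric} For all $n\geq 3$ and $k\geq 2$, there is an isolated toric singularity $(X_0,0)$ of dimension $n$ with a contactomorphism
\[ \Lk(X_0,0) \cong L_{n,1}\,\#\, L_{n,2}\,\#\cdots \#\, L_{n,k}.\]
\end{thm}

\begin{cor} \label{cor-Reeb} In every odd dimension at least five, there are contact connected sums with arbitrarily many summands, none a homology sphere, which are toric and Sasakian. They admit periodic Reeb flows, and also Reeb flows with only finitely many closed orbits.
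\end{cor}

The phenomenon persists for the mildest singularities of the minimal model program. Recall that a \emph{Markov triple} is a solution in positive integers of $a_1^2+a_2^2+a_3^2 = 3a_1a_2a_3$. We order the triple so that the entries greater than $1$ are $a_1,\dots,a_k$. There are infinitely many Markov triples, and all except $(1,1,1)$ and $(2,1,1)$ have $k\in\{2,3\}$.

\begin{thm} \label{thm-Markov} For every Markov triple with $k\geq 2$, there is an isolated Gorenstein terminal singularity $(X_0,0)$ of dimension four with a contactomorphism
\[ \Lk(X_0,0) \cong M_1\,\#\cdots \#\, M_k.\]
Here $M_j$ is the link of an isolated Gorenstein terminal singularity, and it is a $2$-connected rational homology sphere with $H_3(M_j,\Z) = \Z/a_j$.

For the triple $(2,5,1)$, one can take $X_0\subseteq \C^8$ to be weighted homogeneous and $M_1$ to be the link of an ordinary double point.
\end{thm}

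The summands are found by deforming $X_0$. The \emph{non-splitting theorem} of Gabrielov, Lazzeri and L\^e \cite{Gabrielov,Lazzeri,Le} says that if an isolated hypersurface singularity is deformed with constant total Milnor number, then the nearby fiber has only one singular point. The hypothesis is equivalent to the acyclicity of the nearby fiber in a Milnor ball, and in that form it makes sense for any isolated singularity. Buchweitz and Greuel \cite[Ex. 7.2.5]{BG} found that the theorem fails for general reduced curves, whose singular points are not normal. Extensions to complete intersections, and to functions on spaces of maximal rectified homotopical depth, are the subject of \cite{CNOT} and \cite{GLN}. The next result shows that there is no extension to normal singularities, or even to Gorenstein terminal ones.

\begin{thm} \label{thm-splitting} Each singularity $X_0$ constructed in Theorems \ref{thm-toric} and \ref{thm-Markov} has a flat deformation $(X_t)$ such that, for a Milnor ball $B$ and small $t\neq 0$, the fiber $X_t\cap B$ is contractible and has exactly $k$ singular points. Their links are the summands in those theorems.
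\end{thm}

Our last result concerns open books. Ozbagci and Popescu-Pampu \cite{OPP} extended the Murasugi sum of open books to all dimensions. In \cite[Sect. 10]{OPP}, they ask for natural situations in which the Milnor open book of a function on an isolated singularity is a sum of two other Milnor open books. A sum of open books lives on the connected sum of the ambient manifolds. So, by the theorems of Neumann and Mumford, the two summands cannot both come from singular normal surfaces. They can both be singular in dimensions three and four.

\begin{thm} \label{thm-books} Let $(X_t)$ be one of the deformations of Theorem \ref{thm-splitting}, where in the toric case we take $n=3$. Let $p_1,\dots,p_k$ be the singular points of $X_t$. There is a polynomial $f$, with isolated singularities on $X_0$ and $X_t$, such that the Milnor open book of $f$ on $(X_0,0)$ is a sum of the Milnor open books of $f-f(p_j)$ on $(X_t,p_j)$, for $j=1,\dots,k$.
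\end{thm}

\begin{rmk} The deformations behind Theorem \ref{thm-toric} are of the kind which Altmann \cite{Altmann} attaches to Minkowski decompositions. Those behind Theorem \ref{thm-Markov} are cones over the degenerations of $\P^2$ studied by Manetti \cite{Manetti} and by Hacking and Prokhorov \cite{HP}. What we add is the observation that independent degenerations of affine space can be made to collide at an isolated singular point, together with the topological consequences.

We do not decide whether the link of a hypersurface singularity can be a non-trivial contact connected sum, nor whether there are Gorenstein examples in dimension three.
\end{rmk}

\noindent {\bf Outline of Paper.} Section \ref{sect-background} collects the results we quote on contact links, open books and degenerations of $\P^2$.

In Section \ref{sect-cones}, we prove Proposition \ref{prop-main}, which produces a connected sum from a suitable family of cones. The main point is that a $\C^*$-action confines the critical points of a plurisubharmonic function to a complex line.

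Section \ref{sect-toric} constructs the toric families and proves Theorem \ref{thm-toric} and Corollary \ref{cor-Reeb}. Section \ref{sect-Markov} constructs the Gorenstein families and proves Theorems \ref{thm-Markov} and \ref{thm-splitting}. For the triple $(2,5,1)$ we give explicit equations, which can be checked without any deformation theory.

Section \ref{sect-books} contains the proof of Theorem \ref{thm-books}.

\section{Background} \label{sect-background} All contact structures are cooriented, and homology has integer coefficients. General references are \cite{Geiges} for contact topology, \cite{Fulton} for toric varieties and \cite{KM} for singularities of pairs.

\subsection{Contact links and connected sums} A regular level set of a strictly plurisubharmonic function on a complex manifold has a contact structure, given by its complex tangent hyperplanes. If $(X,p)\subseteq (\C^N,0)$ is an isolated singularity, then $\Lk(X,p)$ is a small level set of $\|x\|^2$ on $X$. Up to contactomorphism, it depends neither on the level nor on the embedding \cite{Varchenko,CNP}. It is connected if $(X,p)$ is normal.

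By Gray's stability theorem, the members of a smooth family of closed contact manifolds over a connected base are contactomorphic. The effect of passing a critical point of index one is as follows.

\begin{thm}[\cite{Weinstein}, \cite{CE}] \label{thm-surgery} Let $\Phi$ be a strictly plurisubharmonic function on a complex manifold of dimension at least two. Let $a<b$ be regular values such that $\Phi^{-1}[a,b]$ is compact and all critical points in it are non-degenerate of index one. Then the contact manifold $\Phi^{-1}(b)$ is obtained from $\Phi^{-1}(a)$ by one contact $0$-surgery for each of these critical points.
\end{thm}

A contact $0$-surgery at two points of different components is, by definition, the \emph{contact connected sum} of these components. The result does not depend on the choice of the points.

\subsection{Milnor open books} Let $(X,p)$ be an isolated singularity, and let $f$ be a holomorphic function with $f(p)=0$ and with no critical point on $X\setminus\{p\}$. Take a small ball $B'$ around $p$ and a much smaller disk $\Delta$ around $0\in\C$. The fibers $B'\cap f^{-1}(c)$ form a bundle over $\Delta\setminus\{0\}$, and their boundaries form a bundle over $\Delta$. After trivializing the second bundle, the monodromy of the first is a diffeomorphism $h$ of the fiber $F$ which is the identity near $\partial F$. The pair $(F,h)$ is the \emph{Milnor open book} of $f$, see \cite{Milnor,Hamm,CNP}. As usual, we round corners and do not distinguish pages which differ by a collar.

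We say that $(F,h)$ is a \emph{sum} of $(F_1,h_1),\dots,(F_k,h_k)$ if the $F_j$ can be embedded in $F$ so that:
\begin{enumerate}
\item $F = F_1\cup\dots\cup F_k$, and there is a ball $F_*$ of codimension zero with $F_i\cap F_j = F_*$ for $i\neq j$,
\item the closures of the sets $F_j\setminus F_*$ are pairwise disjoint,
\item $h$ is isotopic, relative to the boundary, to the composition in some order of the $h_j$, extended by the identity.
\end{enumerate}
For $k=2$, this describes the page and the monodromy of a sum in the sense of \cite{OPP} whose patch is a ball.

\subsection{Degenerations of the projective plane} Fix a Markov triple, ordered as in the introduction, and let $d=a_1a_2a_3$. The $a_j$ are pairwise coprime and not divisible by $3$. The surface $P=\P(a_1^2,a_2^2,a_3^2)$ has dualizing sheaf $\cO_P(-3d)$, and it has $k$ singular points $q_1,\dots,q_k$. We need the following consequence of the absence of local-to-global obstructions for $P$.

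\begin{thm}[{\cite[Cor. 1.2, Prop. 3.1]{HP}}] \label{thm-HP} There is a flat projective morphism $\pi\colon \cP\to S$, where $S\subseteq \C^k$ is a polydisk with coordinates $s_1,\dots,s_k$, whose central fiber is $P$ and which has the following properties. Near $q_j$, the space $\cP$ is isomorphic over $S$ to
\[ \{uv = w^{a_j}+s_j\}/\mu_{a_j},\]
where $\mu_{a_j}$ acts on $(u,v,w)$ with weights $(1,-1,e_j)$ and $e_j$ is prime to $a_j$. Outside these neighborhoods, $\pi$ is smooth. The fibers over $\{s_1\cdots s_k\neq 0\}$ are isomorphic to $\P^2$.
\end{thm}

\section{Families of Cones} \label{sect-cones} Here we isolate the mechanism common to all of our examples. Fix $n\geq 3$ and $k\geq 2$. Let $S\subseteq \C^k$ be a polydisk centered at the origin. Let $\C^*$ act trivially on $S$, and on $\C^N$ with positive weights $w_1,\dots,w_N$. Let $\cZ\subseteq \C^N\times S$ be an invariant closed analytic subspace which contains $\{0\}\times S$ and is flat over $S$. We write $Z_s$ for its fibers, and we call $\cZ$ \emph{admissible} if:
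\begin{enumerate}[label=(A\arabic*)]
\item $Z_0$ is Cohen-Macaulay of dimension $n-1$,
\item $Z_s$ is smooth whenever $s_1\cdots s_k\neq 0$,
\item the subspace $\{s_1=\dots=s_k\}\subseteq \cZ$ is smooth at every point of $Z_0\setminus\{0\}$.
\end{enumerate}

Pull $\cZ$ back along $s_j = z-jt$. This gives
\[ \cX = \{(x,z,t) \mid (x;\, z-t,\, z-2t,\dots,\, z-kt)\in \cZ\},\]
which is flat over the $(z,t)$-plane. Let $X_t\subseteq \C^N\times\C$ be the fiber of $\cX$ over $t$, and let $p_j=(0,jt)\in X_t$. Thus $X_0$ is the subspace appearing in (A3).

\begin{prop} \label{prop-main} Let $\cZ$ be admissible. Let $B\subseteq \C^N\times \C$ be the closed ball around the origin of sufficiently small radius $\delta$, and let $0<|t|<\delta/4k$. Then:
\begin{enumerate}
\item $(X_0,0)$ is a normal isolated singularity of dimension $n$, and $B$ is a Milnor ball for it.
\item $X_t\cap B$ is contractible and normal, and it is smooth away from $p_1,\dots,p_k$.
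\item There is a contactomorphism $\Lk(X_0,0)\cong \Lk(X_t,p_1)\,\#\cdots\#\,\Lk(X_t,p_k)$.
\end{enumerate}
\end{prop}

We begin by choosing $\delta$. By flatness and (A3), the morphism $t\colon\cX\to\C$ is smooth along the compact set $Z_0\cap\{\|x\|=1\}$. Every point with $x\neq 0$ is moved into $\{\|x\|=1\}$ by the action. At points with $x=0$ we can use (A2). So, for small $\delta$,
\begin{equation} \label{eq-smooth} t\colon \cX\to \C \text{ is smooth on } \{|z|\leq 2\delta,\ |t|\leq\delta\}, \text{ except possibly at the points } (0,jt,t). \end{equation}
By (A1), we may also assume that the fibers $X_t$ are Cohen-Macaulay at these points. They are then normal, by Serre's criterion. From now on we work in this region.

Let $E$ be the real vector field generating the action of $\R_{>0}\subseteq \C^*$. It is tangent to the smooth locus of each $X_t$, and
\begin{equation} \label{eq-Euler} E(z)=0, \quad E(\|x\|^2) = 2\sum_{a=1}^N w_a|x_a|^2. \end{equation}

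\begin{lem} \label{lem-critical} Let $\psi$ be a smooth real function of $z$. The critical points of $\|x\|^2+\psi(z)$ on the smooth locus of $X_t$ are the smooth points $(0,z)$ with $d\psi(z)=0$. If $z$ is a non-degenerate critical point of $\psi$, then such a point is non-degenerate of the same index.
\end{lem}
\begin{proof} By \eqref{eq-Euler}, there is no critical point with $x\neq 0$. As $X_t$ contains the $z$-axis, its tangent space at a smooth point $(0,z)$ is $V\oplus \C\partial_z$ for some $V\subseteq\C^N$. So the point is critical exactly when $d\psi(z)=0$. In that case it is critical in the ambient space as well, and the Hessian on $X_t$ is the restriction of the ambient Hessian. This is the direct sum of a positive definite form on $V$ and the Hessian of $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}] By Lemma \ref{lem-critical}, the function $\|x\|^2+|z|^2$ has no critical point on the smooth locus of any fiber, except possibly the origin. With \eqref{eq-smooth}, this proves (1). The action of $\lambda\in[0,1]$ retracts $X_t\cap B$ onto the disk $\{x=0,\ |z|\leq\delta\}$, which proves (2).

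For the same reasons, the manifolds $X_{t'}\cap\partial B$ with $|t'|\leq |t|$ form a smooth family of contact manifolds. Hence
\begin{equation} \label{eq-Gray} \Lk(X_0,0)\cong X_t\cap \partial B. \end{equation}

We now replace $|z|^2$ by a function whose minima are the points $jt$. Let
\[ \Pi(z)=\delta^{1-k}\prod_{j=1}^k (z-jt).\]
By Rolle's theorem, $\Pi'$ has $k-1$ simple zeros, all on the segment from $t$ to $kt$. So the critical points of $|\Pi|^2$ are $k$ non-degenerate minima at the zeros of $\Pi$ and $k-1$ non-degenerate saddles at the zeros of $\Pi'$. The Laplacian of $|\Pi|^2$ is $4|\Pi'|^2$, which is positive except at the saddles.

For each saddle $z_*$, add the term $\epsilon\chi(z)|z-z_*|^2$. Here $\chi\geq 0$ is a cutoff function equal to $1$ near $z_*$, with small support contained in $\{|z|<\delta/4,\ \Pi\neq 0\}$. For small $\epsilon>0$, we obtain a strictly subharmonic Morse function $\psi\geq 0$ with the same critical points and indices as $|\Pi|^2$. Since $k|t|<\delta/4$, it has the following further properties:
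\begin{itemize}
\item $\psi<\delta^2$ on $\{|z|\leq \delta/4\}$, and $\psi>\delta^2$ on $\{|z|=2\delta\}$,
\item the radial derivative of $\psi$ is positive on $\{|z|\geq\delta/4\}$, as ${\rm Re}\,\frac{z}{z-jt}>0$ there.
\end{itemize}

For $\theta\in[0,1]$, consider the strictly plurisubharmonic function
\[ \Phi_\theta = \|x\|^2+(1-\theta)\psi(z)+\theta|z|^2 \]
on $X_t\cap\{|z|<2\delta\}$. The set $\{\Phi_\theta\leq\delta^2\}$ is compact. By Lemma \ref{lem-critical}, the critical points of $\Phi_\theta$ lie in $\{x=0,\ |z|\leq \delta/4\}$, and so do the singular points of $X_t$. There we have $\Phi_\theta<\delta^2$. Hence the level sets $\Phi_\theta^{-1}(\delta^2)$ form a smooth family of closed contact manifolds. With \eqref{eq-Gray}, this gives
\[ \Lk(X_0,0)\cong \Phi_1^{-1}(\delta^2)\cong\Phi_0^{-1}(\delta^2).\]

The function $\Phi_0$ vanishes only at $p_1,\dots,p_k$. Near $p_j$, it is the squared norm in the holomorphic coordinates $(x,\Pi(z))$. So a small positive level set of $\Phi_0$ is the disjoint union of the $k$ connected manifolds $\Lk(X_t,p_j)$. Between this level and $\delta^2$, Lemma \ref{lem-critical} gives exactly $k-1$ critical points, each non-degenerate of index one. By Theorem \ref{thm-surgery}, $\Lk(X_0,0)$ is obtained from the disjoint union by $k-1$ contact $0$-surgeries. The result is connected, so each surgery joins two different components. This proves (3).
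\end{proof}

The next lemma will let us identify the summands when we have no equations for them.

\begin{lem} \label{lem-homology} Let $p=(0,z_0)\in X_t\cap B$, where $t=0$ is allowed, and let $Z=X_t\cap\{z=z_0\}$. Then $\Lk(X_t,p)$ and $Z\setminus\{p\}$ have the same fundamental group, and the same homology in degrees at most $2n-4$.
\end{lem}
\begin{proof} Let $\Omega=X_t\cap\{|z-z_0|<\eta\}$ with $\eta$ small. Take $\psi$ to be a function of $|z-z_0|$ which equals $|z-z_0|^2$ near $z_0$, has no other critical point, and tends to infinity at the boundary. Then $\|x\|^2+\psi$ is proper on $\Omega$, and by Lemma \ref{lem-critical} it has no critical point on $\Omega\setminus\{p\}$. So the manifold $\Omega\setminus\{p\}$ is homotopy equivalent to the link.

The closed submanifold $\{x=0\}$ of $\Omega\setminus\{p\}$ has real codimension $2n-2$. Removing it does not change the groups in question. What remains is the product of $\R_{>0}$ with $\Omega\cap\{\|x\|=1\}$. The latter is a small sublevel set of the proper real analytic function $|z-z_0|^2$, so it is homotopy equivalent to the zero set $Z\cap\{\|x\|=1\}$, and hence to $Z\setminus\{p\}$.
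\end{proof}

\section{Toric Singularities} \label{sect-toric} We now write down an admissible family for each $n\geq 3$ and $k\geq 2$. For $m\in\R_{\geq 0}^{n-1}$ and $1\leq j\leq k$, let
\[ \ell_j(m) = j\,m_{n-1}-m_1-\dots-m_{n-2}, \quad \ell_j^+=\max(0,\ell_j).\]
We have $\ell_1\leq\dots\leq\ell_k$. If $m\neq 0$, then at most one of the numbers $\ell_j(m)$ vanishes.

Let $\cR\subseteq\C[y_1,\dots,y_{n-1},s_1,\dots,s_k]$ be the span of the monomials $y^ms^b$ such that $b_j\geq\ell_j^+(m)$ for all $j$. This is a normal affine semigroup ring, so it is Cohen-Macaulay. It is free over $\C[s]$, with basis
\begin{equation} \label{eq-basis} y^m\prod_{j=1}^k s_j^{\ell_j^+(m)}, \quad m\in\N^{n-1}. \end{equation}
We grade $\cR$ by the degree in $y$, so that its part of degree zero is $\C[s]$. A choice of homogeneous generators of positive degree embeds $\cZ={\rm Spec}(\cR)$ in $\C^N\times \C^k$.

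\begin{lem} \label{lem-toric} The family $\cZ$ is admissible, and $X_0$ is a toric variety.
\end{lem}
\begin{proof} Flatness and (A1) follow from the preceding remarks. After inverting the $s_j$, the ring $\cR$ becomes $\C[y,s^{\pm1}]$, which gives (A2).

The coordinate ring of $X_0$ is free over $\C[z]$, so it embeds in $\C[y,z^{\pm1}]$. By \eqref{eq-basis}, its image is spanned by the $y^mz^h$ with $m\geq 0$ and $h\geq\sum_j\ell_j^+(m)$. As the $\ell_j$ increase with $j$, these are the lattice points of the cone defined by
\[ m_a\geq 0 \ \ (1\leq a\leq n-1), \qquad \nu_i := h-\sum_{j>i}\ell_j(m)\geq 0\ \ (0\leq i\leq k).\]
So $X_0$ is toric. To see that it is smooth away from the fixed point, we must check that at each non-zero point $(m,h)$ of the cone, the forms $m_a,\nu_i$ which vanish there are part of a basis of the dual lattice.

If at most one $\nu_i$ vanishes, this is clear, because $m_1,\dots,m_{n-1},\nu_i$ is a basis. Suppose that at least two vanish. Then $m\neq0$. The differences $\nu_i-\nu_{i-1}=\ell_i(m)$ are non-decreasing in $i$, and at most one is zero. So exactly two of the $\nu_i$ vanish, they are consecutive, say $\nu_{i-1}$ and $\nu_i$, and $\ell_i(m)=0$. This forces $m_c>0$ for some $c\leq n-2$. The coefficient of $m_c$ in $\ell_i$ is $-1$, so
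\[ \{m_a \mid a\neq c\}\cup\{\nu_{i-1},\nu_i\}\]
is a basis, and it contains all the forms which vanish. This proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-toric}] By Lemma \ref{lem-toric} and Proposition \ref{prop-main}, it is enough to identify the germs $(X_t,p_j)$ for $t\neq 0$. Near $p_j$, the functions $s_i=z-it$ with $i\neq j$ are units. After inverting them, \eqref{eq-basis} shows that the coordinate ring of $X_t$ is a localization of the span of the monomials $y^m(z-jt)^h$ with $m\geq0$ and $h\geq\ell_j^+(m)$. Setting $h'=h-\ell_j(m)$, this is the algebra of the semigroup
\[ \{(m,h,h')\in\N^{n+1} \mid m_1+\dots+m_{n-2}+h = h'+j\,m_{n-1}\},\]
which is the coordinate ring of $Y_{n,j}$. The point $p_j$ corresponds to the vertex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Reeb}] Embed the toric variety $X_0$ by non-constant monomials $x_a$. The compact $n$-torus $T$ acts on the link and preserves the standard contact form $\alpha$, so the link is a toric contact manifold. The elements $\xi\in{\rm Lie}(T)$ with positive weights $\lambda_a$ on all the $x_a$ form a non-empty open cone. For these, $\alpha(\xi)$ is a positive multiple of $\sum_a\lambda_a|x_a|^2$, so $\xi$ is the Reeb field of $\alpha/\alpha(\xi)$. It preserves the strictly pseudoconvex CR structure, and so it defines a Sasakian structure.

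If $\xi$ is rational, its flow is periodic. If $\xi$ generates a dense subgroup of $T$, its closed orbits are the one-dimensional $T$-orbits. There is one of these for each edge of the cone of $X_0$.
\end{proof}

\section{Gorenstein Terminal Singularities} \label{sect-Markov} Fix a Markov triple with $k\geq 2$, and let $d=a_1a_2a_3$. We call a flat family of cones $\cZ\subseteq\C^N\times S$ as in Section \ref{sect-cones} a \emph{Markov family} if:
\begin{enumerate}[label=(M\arabic*)]
\item $(Z_0,0)\cong(\C^3/\mu_d,0)$ as pointed varieties, where $\mu_d$ acts with weights $(a_1^2,a_2^2,a_3^2)$.
\item $Z_s\cong\C^3$ whenever $s_1\cdots s_k\neq0$.
\item On $\{x\neq0\}$, the locus where $\cZ\to S$ is not smooth has $k$ components. A neighborhood of the $j$th is isomorphic over $S$ to a neighborhood of $\{u=v=w=0\}$ in
\[ \big(\{uv=w^{a_j}+s_j\}\times\C^*\big)/\mu_{a_j}.\]
Here $\mu_{a_j}$ acts on $(u,v,w)$ as in Theorem \ref{thm-HP}, and on $\C^*$ by a faithful character.
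\end{enumerate}

We first derive the consequences of these conditions, and then construct such families.

\begin{prop} \label{prop-Markov} A Markov family is admissible, with $n=4$. For $t\neq 0$ small, the germs $(X_0,0)$ and $(X_t,p_j)$ are Gorenstein and terminal. The link of $(X_t,p_j)$ is a $2$-connected rational homology sphere with $H_3=\Z/a_j$.
\end{prop}
\begin{proof} Conditions (A1) and (A2) are clear. Condition (A3) holds because $\{uv=w^{a_j}+z\}$ is smooth and the action in (M3) is free.

Let $(X,p)$ be one of the germs in the statement, say $p=(0,z_0)$, and let $Z\subseteq X$ be the Cartier divisor $\{z=z_0\}$. By the Markov equation, $\mu_d$ acts through ${\rm SL}_3(\C)$. So $Z_0$ is Gorenstein with rational singularities. Both properties are open in flat families (see \cite{Elkik} for the second). Hence $X$ is Gorenstein and $Z$ is canonical near $p$. By inversion of adjunction \cite[Thm. 5.50]{KM}, the pair $(X,Z)$ is plt near $p$. Its discrepancies are integers, so for a divisor $\Gamma$ with center $p$ we get
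\[ a(\Gamma,X)=a(\Gamma,X,Z)+{\rm ord}_\Gamma(Z)\geq 0+1.\]
As $X$ is smooth away from $p$, it is terminal.

Next we compute the cohomology of $Z^\circ=Z\setminus\{p\}$. Over the $z$-disk, $X\cap\{x\neq0\}$ is the product of $\R_{>0}$ with a space which is proper over the disk. By (M2), its general fiber is homotopy equivalent to $S^5$. So we have the exact sequence
\begin{equation} \label{eq-vanishing} \cdots\to H^i(Z^\circ)\to H^i(S^5)\to H^i(Z^\circ,\phi)\to H^{i+1}(Z^\circ)\to\cdots, \end{equation}
where $\phi$ is the complex of vanishing cycles of $z-z_0$. Let $J$ be the set of indices $j$ such that $s_j$ vanishes on $Z$. By (M3), $\phi$ is supported on one copy of $\C^*$ for each $j\in J$. There it is a local system placed in degree two. Its stalk is $H^2(G_j)$, where $G_j=\{uv=w^{a_j}+1\}$, and its monodromy is the action of a generator $\tau$ of $\mu_{a_j}$.

Arcs joining the roots of $w^{a_j}+1$ lift to spheres in $G_j$, and this identifies $H_2(G_j)$ with the reduced $H_0$ of the set of roots. The element $\tau$ permutes the roots cyclically, and its action on $(u,v)$ is isotopic to the identity. So
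\[ H^2(G_j)\cong\Z[\tau]/(1+\tau+\dots+\tau^{a_j-1}),\]
on which $\tau-1$ is injective with cokernel $\Z/a_j$. Thus $H^i(Z^\circ,\phi)$ is $\bigoplus_{j\in J}\Z/a_j$ for $i=3$, and is zero otherwise. By \eqref{eq-vanishing} and universal coefficients,
\[ H_1(Z^\circ)=H_2(Z^\circ)=H_4(Z^\circ)=0,\quad H_3(Z^\circ)=\bigoplus_{j\in J}\Z/a_j.\]
For $p=p_j$ we have $J=\{j\}$. Lemma \ref{lem-homology} and Poincar\'e duality now give the homology of the link.

Finally, $\mu_d$ is generated by the subgroups $\mu_{a_j}$, each of which fixes a coordinate axis of $\C^3$. So $S^5/\mu_d$ is simply connected \cite{Armstrong}. By Lemma \ref{lem-homology}, so is $\Lk(X_0,0)$. By Proposition \ref{prop-main} and van Kampen's theorem, so is each $\Lk(X_t,p_j)$.
\end{proof}

\begin{lem} \label{lem-existence} There is a Markov family for every Markov triple with $k\geq2$.
\end{lem}
\begin{proof} We take a relative cone over the family $\pi\colon\cP\to S$ of Theorem \ref{thm-HP}, shrinking $S$ when necessary. As $H^1(\cO_P)=H^2(\cO_P)=0$, the ample line bundle $\cO_P(d^2)$ extends to a relatively ample line bundle $\cA$ on $\cP$. Its self-intersection number on the fibers is $d^2$, so it restricts to $\cO(d)$ on the fibers isomorphic to $\P^2$. Choose integers $b,e$ with $bd-3e=1$, and let
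\[ \cL_m=\omega_{\cP/S}^{[em]}\otimes\cA^{\otimes bm}, \quad m\in\Z,\]
where the brackets denote reflexive powers.

Near $q_j$, the relative dualizing sheaf of the cover $\{uv=w^{a_j}+s_j\}$ has the generator $du\wedge dw/u$, of weight $e_j$. Both $e$ and $e_j$ are prime to $a_j$. So there is a faithful character $\chi_j$ of $\mu_{a_j}$ such that $\cL_m$ is locally the $\chi_j^m$-eigensheaf of the structure sheaf of the cover. Elsewhere $\cL_m$ is invertible. In particular, $\cL_m$ is flat over $S$. It restricts to $\cO_P(md)$ on the central fiber and to $\cO(m)$ on the fibers $\P^2$.

The sheaf $\cL_d$ is invertible and relatively ample, and $\cL_{m+d}=\cL_m\otimes\cL_d$. Also $H^i(P,\cO_P(md))=0$ for $i>0$ and $m\geq0$. By Serre vanishing and semicontinuity, we may assume that $R^i\pi_*\cL_m=0$ for all such $i$ and $m$. Then
\[ \cR=\bigoplus_{m\geq0}\pi_*\cL_m\]
is a flat graded $\cO_S$-algebra whose formation commutes with base change, and after shrinking $S$ it is finitely presented. Let $\cZ\subseteq\C^N\times S$ be its analytic spectrum.

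The central fiber is the spectrum of the $d$th Veronese subring of the coordinate ring of $P$, which gives (M1). The fibers over $\{s_1\cdots s_k\neq0\}$ are cones over $(\P^2,\cO(1))$, which gives (M2). Inverting sections of powers of $\cL_d$ shows that $\cZ\cap\{x\neq0\}$ is the relative spectrum of $\bigoplus_{m\in\Z}\cL_m$ over $\cP$. This is a $\C^*$-bundle where $\cL_1$ is invertible, and near $q_j$ it is the quotient appearing in (M3).
\end{proof}

For the triple $(2,5,1)$, we now give a Markov family by equations. Take variables $A,B,C,U,Q,R,W$ of degrees $1,1,1,2,3,3,5$, and let
\[ H=\begin{pmatrix}A&B&Q\\B&C&R\\Q&R&W\end{pmatrix},\qquad \mathbf v=\begin{pmatrix}U\\-C^2\\-s_2\end{pmatrix}.\]
Define $\cZ\subseteq\C^7\times\C^2$ by $H\mathbf v=0$ and ${\rm adj}(H)=-s_1U\,\mathbf v\mathbf v^{\rm t}$. Written out, these are
\begin{align*}
&{\rm(i)}\ \ AU-BC^2=s_2Q, &&{\rm(iv)}\ \ B^2-AC=s_1s_2^2U, &&{\rm(vii)}\ \ R^2-CW=s_1U^3,\\
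&{\rm(ii)}\ \ BU-C^3=s_2R, &&{\rm(v)}\ \ BR-CQ=s_1s_2U^2, &&{\rm(viii)}\ \ QR-BW=s_1C^2U^2,\\
&{\rm(iii)}\ \ QU-RC^2=s_2W, &&{\rm(vi)}\ \ AR-BQ=s_1s_2C^2U, &&{\rm(ix)}\ \ Q^2-AW=s_1C^4U.
\end{align*}
Systems of this shape are familiar from the work of Dicks and Reid on Gorenstein rings of codimension four, but we will not need that theory. The equations are also homogeneous for a second grading, in which all weights are positive:
\begin{equation} \label{eq-weights} {\rm wt}(A,B,C,U,Q,R,W,s_1,s_2)=(5,4,3,5,9,8,13,1,1). \end{equation}

\begin{lem} \label{lem-explicit} This $\cZ$ is a Markov family for $(2,5,1)$. Over $\{s_2\neq0\}$, it is isomorphic to the hypersurface $B^2-AC=s_1s_2^2U$.
\end{lem}
\begin{proof} If a symmetric $3\times3$ matrix annihilates a vector $\mathbf v$ with an invertible entry, then its adjugate is a multiple of $\mathbf v\mathbf v^{\rm t}$. (Change basis so that $\mathbf v$ is a coordinate vector.) So where $s_2\neq0$, all the equations follow from (i)--(iv). The first three eliminate $Q,R,W$, which proves the second claim. If also $s_1\neq0$, then (iv) eliminates $U$, which gives (M2).

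Let $\cR$ be the coordinate ring of $\cZ$, and let $\Lambda=\C[s_1,s_2,A,U,W]$. Modulo $s_1,s_2,A,U,W$, the equations become
\[ BC^2=C^3=RC^2=B^2=BQ=R^2=QR=Q^2=0,\quad BR=CQ.\]
By Nakayama's lemma for the grading \eqref{eq-weights}, $\cR$ is generated over $\Lambda$ by the ten elements
\begin{equation} \label{eq-ten} 1,\ B,\ C,\ BC,\ C^2,\ Q,\ R,\ CQ,\ CR,\ C^2Q. \end{equation}
On a fiber with $s_1s_2\neq0$, the functions $A,U,W$ are forms of degrees $1,2,5$ in $A,B,C$, and they define a finite map. This map has degree ten. So $\cR$ has rank ten over $\Lambda$, and is therefore free. In particular, $\cZ$ is flat over $\C^2$, with fibers of pure dimension three.

Let $\mu_{10}$ act on $\C[\xi,\eta,\zeta]$ with weights $(1,4,25)$. The substitution
\[ (A,B,C,U,Q,R,W)=(\xi^{10},\ \xi^6\eta,\ \xi^2\eta^2,\ \eta^5,\ \xi^5\zeta,\ \xi\eta\zeta,\ \zeta^2)\]
satisfies the equations with $s=0$. It sends \eqref{eq-ten} to the ten invariant monomials $\xi^i\eta^j\zeta^l$ with $i<10$, $j<5$ and $l<2$. These form a basis of the invariant ring over $\C[\xi^{10},\eta^5,\zeta^2]$, which proves (M1).

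For (M3), consider three cases.

Where $U\neq0$, all the equations follow from (i)--(iii) and (vii). The first three eliminate $A,B,Q$. So this open set is $(\Sigma\times\C^*)/\mu_2$, where the slice $\Sigma=\{U=1\}$ is the hypersurface $R^2-CW=s_1$ and $\mu_2$ changes the signs of $C,W,R$. This is the model in (M3) for $a_1=2$.

Where $W\neq0$, equations (vii), (viii), (ix) and (iii) express $C,B,A,s_2$ in terms of $U,Q,R,W,s_1$. As $\cZ$ has pure dimension five, there are no relations between these five functions. On the slice $\{W=1\}$ we get
\[ s_2=QU-R(R^2-s_1U^3)^2=Q'U-R^5, \quad \text{ where } Q'=Q+2s_1R^3U^2-s_1^2RU^5.\]
The group $\mu_5$ acts on $(Q',U,R)$ with weights $(3,2,3)$, which are $(1,-1,1)$ after a change of generator. This is the model in (M3) for $a_2=5$.

Where $U=W=0$, equations (vii), (ix), (ii) and (iv) give $R=Q=C=B=0$. So $A\neq0$, as we are away from the vertex. At such a point, the Jacobian matrix of (i), (iv), (vi), (ix) with respect to $U,C,R,W$ has determinant $\pm A^4$. So the fiber is smooth there.
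\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Markov}] The first statement follows from Lemma \ref{lem-existence} and Propositions \ref{prop-Markov} and \ref{prop-main}, with $M_j=\Lk(X_t,p_j)$.

For $(2,5,1)$, use the family of Lemma \ref{lem-explicit} instead. Then $X_0=\{s_1=s_2\}\subseteq\C^8$ is homogeneous for \eqref{eq-weights}. Near $p_1$, the function $s_2$ is a unit and $s_1=z-t$ is a coordinate. So $B^2-AC=s_1s_2^2U$ defines an ordinary double point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-splitting}] In each case the deformation is that of Proposition \ref{prop-main}. The points $p_j$ are singular because their links are not homology spheres.
\end{proof}

\section{Application to Milnor Open Books} \label{sect-books} We prove Theorem \ref{thm-books} for any admissible family such that $Z_0\setminus\{0\}$ is smooth outside finitely many $\C^*$-orbits. Markov families have this property by (M3). In the toric case, the coefficient of $h$ in each form $\nu_i$ is $1$, so the divisor $Z_0=\{z=0\}$ is reduced. For $n=3$ it is a surface, and so it has this property too.

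Let $w$ be a common multiple of the weights $w_a$, and let $g$ be a general linear combination of the $x_a^{w/w_a}$. Then $E(g)=wg$. The function in the theorem is
\[ f=z-g(x).\]
The idea is to project the fibers of $f$ to the $z$-line, and to cut that line into pieces.

By Bertini's theorem, $\{g=0\}$ misses the singular orbits of $Z_0\setminus\{0\}$, and $g$ is a submersion on $Z_0$ along $\{g=0,\ x\neq0\}$. There $E$ is tangent to the fiber of $(z,g)$ and transverse to the spheres $\{\|x\|=r\}$. By compactness, we can shrink $\delta$ so that for all $|t|\leq\delta$:
\begin{equation} \label{eq-transverse} (z,g) \text{ is a submersion on } X_t\cap\{\|x\|=1\} \text{ wherever } |z|\leq\delta \text{ and } |g|\leq2\delta. \end{equation}
Using the action, $(z,g)$ is then a submersion on $X_t$ at all points with $g=0$, $x\neq0$ and $|z|\leq\delta$. By (A2) and $E(g)=wg$, it is also a submersion wherever $g\neq0$ and $z\notin\{t,2t,\dots,kt\}$.

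It follows that $f$ has no critical point on the smooth locus of $X_t\cap\{|z|\leq\delta\}$. Indeed, if $g\neq0$, then $E(f)\neq0$. If $g=0$ and $x\neq0$, then $(z,g)$ is a submersion. If $x=0$, we differentiate along the $z$-axis.

Let $D\subseteq\{|z|\leq\delta\}$ be a closed disk whose boundary is piecewise smooth and contains none of the points $jt$. For $c$ in the interior $D^\circ$, let
\[ F(D,c)=\{(x,z)\in X_t \mid \|x\|\leq1,\ z\in D,\ f=c\}.\]
On this set $g=z-c$, so $|g|\leq2\delta$, and $g\neq0$ over $\partial D$. By the previous remarks, $f$ is a submersion on every boundary face and corner. So by Ehresmann's theorem, the manifolds $F(D,c)$ vary locally trivially with $t$, $D$ and $c$, as long as $c$ is none of the points $jt$. Their boundaries form a bundle over all of $D^\circ$. Hence a loop $\gamma$ in $D^\circ\setminus\{t,\dots,kt\}$ based at $c$ has a monodromy $h(D,\gamma)$, which is the identity near the boundary of $F(D,c)$.

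\begin{lem} \label{lem-localBook} Let $z_0\in D^\circ$, and assume that $D\setminus\{z_0\}$ contains none of the points $jt$, where $t=0$ is allowed. If $\gamma$ winds once around $z_0$, then $(F(D,c),h(D,\gamma))$ is the Milnor open book of $f-z_0$ on $X_t$ at $(0,z_0)$.
\end{lem}
\begin{proof} The functions $(x,f-z_0)$ are coordinates on the ambient space. So the Milnor fiber is $\{f=c,\ \|x\|\leq r\}$, for $0<|c-z_0|\ll r\ll1$.

Let $V=X_t\cap\{f=z_0\}$, on which $z-z_0=g$. By the curve selection lemma (see \cite[Sect. 3]{Milnor}), we can choose $r$ so that on $V\cap\{\|x\|\leq r,\ g\neq0\}$ the differentials of $\|x\|^2$ and $|g|^2$ are non-zero and never point in opposite directions. Next, by compactness, choose $\eta>0$ so that $(z,g)$ is a submersion on $X_t\cap\{\|x\|=r'\}$ for all $r\leq r'\leq1$, wherever $|z-z_0|\leq\eta$ and $|g|\leq2\eta$.

Without changing the open book, we can move $c$ and $\gamma$ very close to $z_0$, shrink $D$ to $\{|z-z_0|\leq\eta\}$, and then replace the condition $\|x\|\leq1$ by $\|x\|\leq r$. The Milnor fiber is obtained from the resulting page by attaching
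\[ \{f=c,\ \|x\|\leq r,\ |z-z_0|\geq\eta\}.\]
These pieces form a bundle over a full neighborhood of $c=z_0$, so the monodromy is the identity on them. For $c=z_0$, there is a vector field on the piece along which both $\|x\|$ and $|g|$ increase. Its flow pushes $\{|g|=\eta\}$ out to $\{\|x\|=r\}$, as in \cite[Sect. 5]{Milnor}. So the piece is a collar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-books}] Fix a small $t\neq0$. Inside $\{|z|<\delta\}$, choose a closed disk $D_*$ which contains none of the points $jt$. Attach to it, along disjoint boundary arcs, pairwise disjoint closed disks $T_1,\dots,T_k$ with $jt\in T_j^\circ$. Let $D_j=D_*\cup T_j$ and $D=D_1\cup\dots\cup D_k$. Fix $c\in D_*^\circ$, and let $\gamma_j$ be a loop in $D_j^\circ$ which is based at $c$ and winds once around $jt$. Set
\[ F=F(D,c),\quad F_j=F(D_j,c),\quad F_*=F(D_*,c).\]
Then $F=\bigcup_j F_j$, we have $F_i\cap F_j=F_*$ for $i\neq j$, and the closures of the $F_j\setminus F_*$ are disjoint.

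By Lemma \ref{lem-localBook}, $(F_j,h(D_j,\gamma_j))$ is the Milnor open book of $f-f(p_j)$ at $p_j$. By the same lemma, $F_*$ is the Milnor fiber of a submersion at a smooth point, so it is a ball.

Let $i\neq j$. For $c'\in D_j^\circ$, the function $g=z-c'$ does not vanish on the part of $F(D,c')$ lying over $T_i$. So these parts form a bundle over all of $D_j^\circ$. Hence $h(D,\gamma_j)$ is the extension of $h(D_j,\gamma_j)$ by the identity.

Finally, the product of the $\gamma_j$ in a suitable order is homotopic to a simple loop $\gamma$ enclosing all the points $jt$. So $h(D,\gamma)$ is a composition of the $h(D,\gamma_j)$. We can deform $D$ to $\{|z|\leq\delta\}$ and $\gamma$ to the circle of radius $\delta/2$, and then let $t$ go to $0$. This does not change $(F,h(D,\gamma))$. By Lemma \ref{lem-localBook} with $t=0$, it is the Milnor open book of $f$ on $(X_0,0)$.
\end{proof}

\end{document}
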